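\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\Mst}{\mathcal M^{\mathrm{st}}}
\newcommand{\MK}{\mathcal M^{\mathrm{Kss}}}
\newcommand{\Mcy}{\mathcal M^{\mathrm{bpcy}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DF}{DF}
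\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{K-moduli wall crossing for quasimaps via binary forms and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori and Maeda constructed projective moduli spaces of weighted quasimaps
in the stable, Calabi--Yau, and log Fano regions, and morphisms between them.
We give a short proof of their four main theorems, for every projective target
and all real weights. The log Fano spaces are quotients of spaces of binary
forms. Contracting one line of a singular conic maps the Calabi--Yau stack to
the same quotient, and explicit charts show that this map is a good moduli
space. As a consequence, their comparison theorem holds without
seminormalization. In the stable region, a determinant gives the reduction
morphisms, and projectivity follows from the ampleness of the class $\kappa$
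on $\overline M_{g,k}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted quasimaps and their moduli}
A quasimap from a nodal curve $C$ to a projective variety $X\subset\PP^N$ is a
map given by a linear system in a line bundle $L$, with base points allowed.
Give it a weight $w$, and add effective divisors $D_i$ with weights $a_i$.
The resulting moduli problem depends on the sign of
\[
K_C+wL+a_1D_1+\dots+a_rD_r .
\]
The positive case includes weighted pointed curves \cite{Has}, weighted stable
maps \cite{AG}, and stable quotients with target $\PP^N$ \cite{MOP,Toda}. The
negative case is governed by the K-stability of Hashizume--Hattori \cite{HH}.
Hattori--Maeda \cite{HM} constructed projective moduli spaces in both cases
and joined them through moduli of boundary polarized Calabi--Yau (CY)
quasimaps.

Their proofs draw on the K-moduli of log Fano pairs and quasimaps, the moduli
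of boundary polarized CY pairs \cite{ABB}, the existence criterion for good
moduli spaces \cite{AHLH}, and positivity theorems for Hodge and CM line
bundles. We show that the invariant theory of $\SL_2$ and the classical moduli
theory of curves and maps can replace these tools.

\subsection{Main results}
A divisor is a linear system with one member, so we treat the quasimap and the
boundary alike. Put $L_0=L$, $a_0=w$, and $L_i=\OO_C(D_i)$ for $i\geq1$. Fix
$X\subset\PP^N$ and the degrees $d_i=\deg L_i>0$. For
$a\in\R_{\geq0}^{r+1}$, write
\[
|a|=\sum_i a_id_i,\qquad A_a=K_C+\sum_i a_iL_i .
\]
Data of weight zero are always discarded. Section~\ref{sec:prelim} gives the
precise definitions. The following four statements contain
\cite[Theorems~1.1--1.4]{HM}, in the same order.

\begin{thm}[The stable region]\label{main:st}
If $2g-2+|a|>0$, the stable quasimaps of genus $g$ and weight $a$ form a proper
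Deligne--Mumford stack $\Mst_{g,a}$, whose coarse space
$M^{\mathrm{st}}_{g,a}$ is projective. For every $b\geq a$ there is a canonical
reduction morphism $\Mst_{g,b}\to\Mst_{g,a}$.
\end{thm}

This combines Theorems~\ref{thm:red}, \ref{thm:proper}, and \ref{thm:proj}.

\begin{thm}[The log Fano region]\label{main:fano}
If $|a|<2$, the K-semistable log Fano quasimaps of weight $a$ form an Artin
stack $\MK_a$ of finite type, with a projective good moduli space
$M^{\mathrm{Kps}}_a$. The space of weights has a finite decomposition into
relatively open rational polyhedra $F$ with the following property. If
$a\in F$, $a'\in\overline F$, and $|a|,|a'|<2$, there is a canonical morphism
$\MK_a\to\MK_{a'}$. It is an open immersion when $a$ and $a'$ have the same
zero entries.
\end{thm}

This is proved in Theorem~\ref{thm:fano}. On the wall $|a|=2$ one also fixes a
nonzero vector $c$ with $0\leq c\leq a$, and asks that $\sum c_iL_i$ be ample.
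In the notation of \cite{HM}, $a=(w_1+w_2,\vec a_1,\vec a_2)$ and
$c=(w_2,\vec0,\vec a_2)$.

\begin{thm}[The Calabi--Yau wall]\label{main:cy}
The boundary polarized CY quasimaps of weight $(a,c)$ form an Artin stack
$\Mcy_{a,c}$ of finite type, with a projective good moduli space
$M^{\mathrm{bpcy}}_{a,c}$.
\end{thm}

\begin{thm}[Comparison across the wall]\label{main:comp}
For all sufficiently small $\epsilon>0$, changing the weights gives open
immersions
\[
\MK_{(1-\epsilon)a}\hookrightarrow\Mcy_{a,c}\hookleftarrow
\Mst_{0,a+\epsilon c}.
\]
The first induces an isomorphism
$M^{\mathrm{Kps}}_{(1-\epsilon)a}\cong M^{\mathrm{bpcy}}_{a,c}$. Hence there is
a canonical morphism
$M^{\mathrm{st}}_{0,a+\epsilon c}\to M^{\mathrm{Kps}}_{(1-\epsilon)a}$.
\end{thm}

Theorems~\ref{main:cy} and \ref{main:comp} follow from Theorems~\ref{thm:cy}
and \ref{thm:last}. For $X\neq\PP^N$, the isomorphism and the last morphism
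are obtained in \cite{HM} only after seminormalization. We do not treat the
supplementary results of \cite{HM}, such as those on the Hodge line bundle and
on walls inside the CY locus.

\subsection{Construction of the spaces and morphisms}
To transport a linear system in $L$ along a contraction $h$ of curves, we
compose it with the canonical map $h_*L\to\det h_*L$. This involves no choices
and works directly over nonreduced bases.

In the log Fano region the source is $\PP^1$, and the moduli space is a GIT
quotient $M$. On the CY wall the source is a reduced conic, and contracting a
component gives a morphism to $M$. To show that this morphism is
cohomologically affine, we reduce to marked points. The bracket monomials then
define charts, each affine over the stack $[\mathbb A^1/\G_m^2]$ of conics
$xy=tz^2$. Existence, projectivity, and the comparison with the log Fano side
follow together. No valuative criterion or classification of polystable
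objects is needed.

In the stable region, finitely many Kontsevich spaces cover the moduli stack.
Two inequalities on a fibered surface then bound the CM class from below in
terms of ample classes on $\overline M_{g,k}$ and $X$.

\subsection{Relation with earlier work}
The moduli problems and the statements are due to Hattori--Maeda. We keep
several of their steps: the chamber decomposition, the reduction one wall at a
time (following \cite{Has,AG}), the proof of separatedness, the device of
removing and restoring base points, and the open immersion from the stable
side. No result of \cite{HM}, \cite{HH}, \cite{Hat}, or \cite{ABB} is used.

The numerical criterion for K-semistability appears in \cite{Li} for pairs and
in \cite{HH,HM} for quasimaps; we include a proof. Parker \cite{Par} studied
the GIT quotients for $X=\PP^N$ with marked points, and \cite{HM} notes that
they are K-moduli spaces. Here such quotients are the starting point. For
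marked points alone, the conics of Section~\ref{sec:cy} occur on a GIT wall in
the work of Giansiracusa--Simpson \cite{GS}. Writing invariants as graphs is
classical; see \cite{HMSV}.

Morphisms that trade rational tails for base points were constructed in
\cite{PR,MOP,Toda}. Our version uses the determinant of Knudsen--Mumford
\cite{KnM}. Comparing maps with pointed curves through hyperplane sections is
an idea of Fulton--Pandharipande \cite{FP}, which Cornalba \cite{Cor2} used to
deduce the projectivity of Kontsevich spaces from that of
$\overline M_{g,k}$. Hattori \cite{Hat} proved projectivity for stable
quasimaps without boundary by means of \cite{PX}, and \cite{HM} adapts that
argument. The nefness statement proved in Section~\ref{sec:st} is known for
weighted pointed curves; see \cite{Kol,Fed}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions, the results we quote, and
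the construction for contractions. Sections~\ref{sec:fano}, \ref{sec:cy}, and
\ref{sec:st} treat the log Fano, Calabi--Yau, and stable regions.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and Conventions}
The ground field $\K$ is algebraically closed of characteristic zero, and base
schemes are locally Noetherian.
\begin{enumerate}
\item A \emph{curve} over $S$ is a flat proper morphism $f\colon C\to S$ whose
geometric fibers are connected nodal curves. Genus means arithmetic genus.
\item A quasi-compact morphism $\pi$ is \emph{cohomologically affine} if
$\pi_*$ is exact on quasi-coherent sheaves. For a stack, the term refers to
its morphism to $\operatorname{Spec}\K$. The property is Zariski local on a
target scheme. If also $\pi_*\OO=\OO$, the target scheme is a \emph{good
moduli space} \cite{Alp}.
\item\label{conv:cube} For $l\in\Z$, the polytopes cut out of $[0,1]^k$ by
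$\sum b_j=l$ and by $\sum b_j\geq l$ have integral vertices. Indeed, a
nonintegral vertex would have exactly one nonintegral coordinate and would
satisfy $\sum b_j=l$.
\end{enumerate}

\subsection{Curves and their moduli}
Besides general facts on stacks and GIT, we use the following published
results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item\label{k:has} The stacks of weighted pointed stable curves are separated
\cite[Theorem~2.1]{Has}.
\item\label{k:contr} Let $D$ be an effective divisor in the smooth locus of a
curve $C$ over an algebraically closed field. Suppose that $P=\omega_C^l(D)$,
$l>0$, is nef of positive degree. For $m\geq3$, the bundle $P^m$ is globally
generated and has no $H^1$. It maps $C$ onto a nodal curve of the same genus,
by collapsing the components of degree zero \cite[Proposition~3.3]{Has}.
\item\label{k:kont} The stack of pointed stable maps of fixed genus and degree
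to a projective variety is proper \cite{BM}.
\item\label{k:kappa} The class
$\kappa=f_*\bigl((K_f+\sigma_1+\dots+\sigma_k)^2\bigr)$ of the universal
pointed curve is ample on $\overline M_{g,k}$ \cite{Cor1}.
\item\label{k:ara} If $Y\to B$ is a relatively minimal fibration of genus at
least one, from a smooth projective surface to a smooth curve, then $K_{Y/B}$
is nef (Arakelov, Kodaira; see \cite{Ara} and
\cite[III.18 and V.12]{BHPV}).
\item\label{k:kss} The pairs $(\PP^1,0)$ and $(\PP^1,p+p')$ with $p\ne p'$ are
K-semistable for $\OO(1)$. The second is a log canonical CY pair; see
\cite{Li} and \cite[Section~9]{BHJ}.
\end{enumerate}
\end{thm}

\subsection{Weighted quasimaps}
It is convenient to allow several targets. Fix a finite set $I$ and, for each
$i\in I$, a vector space $V_i$ of finite dimension, a closed subvariety
$X_i\subset\PP(V_i)=\operatorname{Proj}\operatorname{Sym}V_i$, and a degree
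$d_i>0$. In this section and in Theorem~\ref{thm:red} we also allow $d_i=0$.

\begin{defn}
A \emph{quasimap} $q$ over $S$ consists of a curve $C\to S$, line bundles $L_i$
of degree $d_i$, and maps $s_i\colon V_i\otimes\OO_C\to L_i$. Each $s_i$ must
satisfy the homogeneous equations of $X_i$, and must be surjective at the
nodes and generic points of every fiber. For a point $p$ of a geometric fiber,
let $m_i(p)$ be the length at $p$ of the cokernel of $s_i$ on that fiber. Put
$m_a(p)=\sum a_im_i(p)$.
\end{defn}

Thus $(L_i,s_i)$ is a morphism to $[\operatorname{Cone}(X_i)/\G_m]$. For
$V_i=\K$ it is a relative effective Cartier divisor in the smooth locus. The
setting of \cite{HM} is $X_0=X$ and $V_1=\dots=V_r=\K$. The number $m_i(p)$ and
the degree of $L_i$ on any component lie between $0$ and $d_i$.

\begin{defn}
Let $a\in\R^I_{\geq0}$, and discard the indices with $a_i=0$. A quasimap is
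\emph{slc} if $m_a\leq1$ everywhere. It is
\begin{enumerate}
\item \emph{stable} if it is slc and $A_a$ is ample;
\item \emph{log Fano} if $C\cong\PP^1$, $|a|<2$, and $m_a<1$ everywhere;
\item \emph{boundary polarized CY} of weight $(a,c)$ if it is slc,
$A_a\equiv0$, and $\sum c_iL_i$ is ample.
\end{enumerate}
In families, these conditions are imposed on geometric fibers.
\end{defn}

\begin{lem}\label{lem:stack}
Quasimaps of genus $g$ form an Artin stack locally of finite type. Bounding the
number of components gives a substack of finite type. The three conditions
above, and any upper bound on $m_a$, are open.
\end{lem}

\begin{proof}
Curves with line bundles form an Artin stack locally of finite type. It becomes
of finite type when the number of components and the degrees on them are
bounded. The maps $s_i$ are parameterized by an affine morphism of finite type
to this stack. The equations of $X_i$ are closed conditions, and the
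surjectivity conditions are open. The $m_i$ are upper semicontinuous on $C$,
which is proper over $S$, so a bound on $m_a$ is open. Finally, having positive
degree, or degree zero, on every component is open in a family of curves.
\end{proof}

The \emph{walls} are the hyperplanes $\sum e_ia_i=l$, where $l\in\{0,1,2\}$ and
the $e_i$ are integers with $|e_i|\leq\max(d_i,1)$. They divide
$\R^I_{\geq0}$ into finitely many relatively open rational polyhedra, the
\emph{faces}. The hyperplanes $a_i=0$ and $a_i=1$ are walls. For a given $q$,
the face of $a$ determines the signs of $m_a(p)-1$, of $2m_a(p)-|a|$, and of
the degree of $A_a$ on each component. Every face contains rational points, so
we may take $a$ rational whenever only these signs matter.

For $n\geq1$ and vectors $\bv=(v_{ij})$ with $v_{i1},\dots,v_{in}\in V_i$, put
\[
\Delta_\bv=\sum_{i,j}\frac{a_i}{n}\dv s_i(v_{ij}),
\qquad\text{so that}\qquad K_C+\Delta_\bv\sim_\R A_a .
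\]

\begin{lem}\label{lem:bertini}
Let $q$ be a quasimap over an algebraically closed field, and let $\bv$ be
general. The moving parts of the divisors $\dv s_i(v_{ij})$ are reduced and
pairwise disjoint, and they avoid all nodes and base points. Thus $\Delta_\bv$
has coefficient $m_a(p)$ at a base point $p$, and each other nonzero
coefficient is some $a_i/n$.
\end{lem}

\begin{proof}
The moving parts are base point free, so Bertini's theorem applies.
\end{proof}

\subsection{Contractions of quasimaps}
A \emph{contraction} is a morphism $h\colon C\to C'$ of curves over $S$ such
that $h_*\OO_C=\OO_{C'}$ and $R^1h_*\OO_C=0$ on geometric fibers. These
equalities then hold over $S$ and after any base change
\cite[Tag~0E88]{Stacks}. On a fiber, $h$ collapses trees of rational curves. A
tree attached at one point goes to a smooth point, and a tree attached at two
points goes to a node. Since $h$ is proper and $h_*\OO_C=\OO_{C'}$, the
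collapsed components determine $h$ up to unique isomorphism.

\begin{prop}\label{prop:push}
Let $q$ be a quasimap on $C$, and let $h\colon C\to C'$ be a contraction.
Assume that each $L_i$ has degree zero on every component mapped to a node.
Then there is a canonical quasimap $h_*q=(C',L_i',s_i')$ with the same targets
and degrees. It commutes with base change and agrees with $q$ where $h$ is an
isomorphism. On a geometric fiber,
\begin{equation}\label{eq:push}
\dv s'_i(v)=h_*\dv s_i(v)
\end{equation}
whenever $s_i(v)$ is nonzero at all nodes and generic points. In particular,
if a tree $E$ is the fiber of $h$ over $p$, then $m'_i(p)=\deg L_i|_E$.
\end{prop}

\begin{proof}
Omit the index $i$ and put $F=h_*L$. Locally on $S$, choose $v$ as in the
statement. Then $D=\dv s(v)$ is finite and flat over $S$, and by assumption
$h(D)$ contains no node. As $R^1h_*\OO_C=0$, the section $s(v)$ gives an exact
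sequence
\begin{equation}\label{eq:seq}
0\to\OO_{C'}\to F\to h_*(L|_D)\to0 .
\end{equation}
So $F$ is flat over $S$, commutes with base change, and is invertible near the
nodes. Over the smooth locus of $C'/S$, flatness gives local resolutions
\[
0\to\OO^{l}\xrightarrow{\ \alpha\ }\OO^{l+1}\to F\to0,
\]
which stay exact after base change. Hence the line bundle $L'=\det F$ is
defined and commutes with base change \cite{KnM}.

The rule $x\mapsto\det(x\mid\alpha)$ defines local maps $F\to L'$. Each is the
natural isomorphism wherever $F$ is invertible. This includes the open set
$U\subset C'$ over which $h$ is an isomorphism. The set $U$ is dense in every
fiber, hence schematically dense, so the local maps glue. Let $s'$ be the
composite
\[
V\otimes\OO_{C'}\to F\to L'.
\]
It is surjective at nodes and generic points. It satisfies the equations of
$X$ on $U$, and therefore everywhere.

At a smooth point of a geometric fiber, the order of $s'(v)$ is the order of
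the determinant of a square matrix presenting $F/\OO s(v)$. This is the length
of $F/\OO s(v)$, so \eqref{eq:seq} gives \eqref{eq:push}. Taking $v$ general
gives the degree and the multiplicities.
\end{proof}

\section{K-moduli of log Fano quasimaps as GIT quotients}\label{sec:fano}

We recall K-semistability as defined in \cite{HH,HM}. Let $\Delta$ be an
$\R$-divisor on $\PP^1$, and fix a polarization of degree $\ell>0$. Let
$(\mathcal X,\mathcal L)$ be a semiample deminormal test configuration,
compactified trivially over $\infty\in\PP^1$. If $\overline\Delta$ is the
closure of $\Delta\times\G_m$, then
\[
\DF_\Delta(\mathcal X,\mathcal L)=\frac1\ell\left(
(K_{\mathcal X/\PP^1}+\overline\Delta)\cdot\mathcal L
-\frac{\deg\Delta-2}{2\ell}\,\mathcal L^2\right).
\]
This number is affine in $\Delta$ and is unchanged by scaling $\mathcal L$. A
log Fano quasimap is \emph{K-semistable} if, for each test configuration,
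$\DF_{\Delta_\bv}\geq0$ for general $\bv$. The original definition takes
$n=1$. Since $\DF_\Delta$ is affine in $\Delta$, every $n$ gives the same
number.

Normalizing $\mathcal X$ does not increase $\DF_\Delta$, and a real
$\mathcal L$ is a limit of rational semiample ones. So
Theorem~\ref{thm:known}\eqref{k:kss} holds for this class of test
configurations.

\begin{prop}\label{prop:crit}
Let $|a|<2$. A quasimap on $\PP^1$ is log Fano and K-semistable if and only if
\begin{equation}\label{eq:ss}
m_a(p)\leq|a|/2\qquad\text{for all }p\in\PP^1 .
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq:ss}. Then $m_a<1$, so $q$ is log Fano. Take $n=2$. By
Lemma~\ref{lem:bertini}, the coefficients of $\Delta_\bv$ are at most $|a|/2$,
and their sum is $|a|<2$. By Convention~\eqref{conv:cube}, $\Delta_\bv$ is a
convex combination of $0$ and divisors $p+p'$ with $p\ne p'$. Hence
$\DF_{\Delta_\bv}\geq0$ by Theorem~\ref{thm:known}\eqref{k:kss}.

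Conversely, let $\mathcal X\cong\mathbb F_1$ be the elementary transform of
$\PP^1\times\PP^1$ at $(p,0)$, with $\mathcal L=-K_{\mathcal X/\PP^1}$. Then
$\mathcal L^2=0$. The degree of $\mathcal L$ on the closure of
$\{p'\}\times\G_m$ is $-1$ if $p'=p$ and $1$ otherwise. So
$\DF_{\Delta_\bv}=|a|/2-m_a(p)$ for general $\bv$.
\end{proof}

Consider the projective space of nonzero linear maps
$V_i\to H^0(\PP^1,\OO(d_i))$ up to scalar. Let $Z_i$ be the closed subscheme on
which the equations of $X_i$ hold identically. Put $Z=\prod_{a_i>0}Z_i$, and
let $Z_a^{\mathrm{ss}}\subset Z$ be the open set defined by \eqref{eq:ss}. It
depends only on the face of $a$ and is unchanged by scaling $a$.

\begin{thm}\label{thm:fano}
For $|a|<2$, we have $\MK_a\cong[Z_a^{\mathrm{ss}}/\PGL_2]$. Its good moduli
space is the projective GIT quotient $Z_a^{\mathrm{ss}}\git\PGL_2$. The faces
have the property stated in Theorem~\ref{main:fano}.
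\end{thm}

\begin{proof}
A line bundle of degree $d_i$ on $\PP^1_S$ is $\OO(d_i)$ twisted by a line
bundle on $S$. So $Z$ represents quasimaps on the fixed curve $\PP^1$. Smooth
curves of genus zero correspond to $\PGL_2$-torsors, and
Proposition~\ref{prop:crit} gives the isomorphism.

Take $a$ rational, and linearize by a sufficiently divisible multiple of
$\boxtimes_i\OO(a_i)$. Every nontrivial one-parameter subgroup of $\SL_2$ is
conjugate to a positive power of $\operatorname{diag}(t,t^{-1})$. For the
latter, the Hilbert--Mumford weight of $[s_i]$ is $d_i-2m_i(p)$, where $p$ is
one of its two fixed points, the same for all $i$. Every $p\in\PP^1$ occurs for
some conjugate. The total weight is thus a positive multiple of $|a|-2m_a(p)$,
and $Z_a^{\mathrm{ss}}$ is the GIT semistable locus
\cite[Theorem~2.1]{GIT}. Its quotient is projective and is a good moduli space
\cite[Section~13]{Alp}.

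Let $a\in F$ and $a'\in\overline F$. If \eqref{eq:ss} holds at $a$, it holds on
$F$, and hence at $a'$. Dropping the factors with $a'_i=0$ therefore gives an
equivariant morphism $Z_a^{\mathrm{ss}}\to Z_{a'}^{\mathrm{ss}}$. If no factor
is dropped, it is an inclusion of open subsets of $Z$.
\end{proof}

\section{Boundary polarized Calabi--Yau quasimaps and conics}\label{sec:cy}

Fix $(a,c)$ with $|a|=2$ and all $a_i>0$. The stack $\Mcy_{a,c}$ depends only
on the face of $a$ and on which $c_i$ vanish, so we take $a$ rational.

For any object, $-K_C\equiv\sum a_iL_i$ is ample. Thus $C$ is $\PP^1$ or two
copies of $\PP^1$ meeting at one point, and $\omega_C^{-1}$ embeds it as a
reduced conic. By Lemma~\ref{lem:stack}, $\Mcy_{a,c}$ is an Artin stack of
finite type. Let $\mathfrak C$ be the stack of these curves. It is smooth, and
the singular curves form a Cartier divisor in it.

On $\PP^1$ the slc condition is \eqref{eq:ss}. So the open substack of
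$\Mcy_{a,c}$ with smooth source is
\begin{equation}\label{eq:open}
\cZ=[Z_a^{\mathrm{ss}}/\PGL_2]=\MK_{(1-\epsilon)a}\qquad(0<\epsilon<1).
\end{equation}
Let $M=Z_a^{\mathrm{ss}}\git\PGL_2$ be its good moduli space.

\subsection{The morphism to the GIT quotient}
Until Theorem~\ref{thm:cy}, assume $X_i=\PP(V_i)$ for all $i$, and put
$\cP=\Mcy_{a,a}$. A quasimap on a singular conic belongs to $\cP$ exactly when
$\sum a_iL_i$ has degree one on each component. The slc condition is then
automatic.

Line bundles on curves are unobstructed, and a nef line bundle on a conic has
no $H^1$. Hence $\cP\to\mathfrak C$ is smooth. In particular, $\cP$ is smooth
and $\cZ$ is dense in it.

\begin{lem}\label{lem:pi}
The morphism $\cZ\to M$ extends to $\pi\colon\cP\to M$. Smooth locally on
$\cP$, it sends $q$ to the class of $h_*q$, where $h$ contracts the source to a
$\PP^1$-bundle. On a singular fiber, either component may be kept.
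\end{lem}

\begin{proof}
Let $\mathcal U\to\cP$ be the smooth locus of the universal curve. It is a
smooth surjection. An $S$-point of $\mathcal U$ is a quasimap $q$ together with
a section $e$ of the smooth locus. The bundle $\OO_C(e)$ defines a contraction
$h\colon C\to\PP(f_*\OO_C(e))$, which keeps the component containing $e$.

By Proposition~\ref{prop:push}, $h_*q$ has $m_a=1$ at the image of a collapsed
component, and its other multiplicities are those of $q$. We obtain morphisms
$\mathcal U\to\cZ\to M$. The two pullbacks of the composite to
$\mathcal U\times_\cP\mathcal U$ agree over $\cZ$. This is a dense open subset
of a reduced stack, and $M$ is separated, so they agree everywhere. Hence the
composite descends to $\cP$.
\end{proof}

By an \emph{invariant} we mean an $\SL_2$-invariant form $\theta$ on $Z$ whose
multidegree is a positive multiple of $a$. It defines an affine open set
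$M_\theta\subset M$. Put $\cP_\theta=\pi^{-1}(M_\theta)$. By
Lemma~\ref{lem:pi}, a geometric point $q$ satisfies
\begin{equation}\label{eq:chart}
q\in\cP_\theta\iff\theta(h_*q)\neq0,
\end{equation}
whichever component $h$ keeps.

\subsection{The good moduli space}
Call two smooth points $p,p'$ of a conic \emph{balanced} if they are distinct
and, when the conic is singular, lie on different components. Let $\cT$ be the
stack of conics with an ordered balanced pair.

\begin{lem}\label{lem:T}
The morphism $\cT\to\mathfrak C$ is affine, and
$\cT\cong[\mathbb A^1/\G_m^2]$. In particular, $\cT$ is cohomologically affine.
\end{lem}

\begin{proof}
Embed a family of conics in $\PP(f_*\omega^{-1})$. Unordered balanced pairs are
the sections of the conic by transversal lines. These lines form the complement
of the zero locus of the dual quadratic form in the dual $\PP^2$-bundle. This
complement is affine over the base. Ordering the pair gives a finite \'etale
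cover of it.

The tangent lines at $p$ and $p'$, together with the line $pp'$, form a
triangle. The projective coordinates in which these lines are $x=0$, $y=0$, and
$z=0$ form a torsor under $\G_m^2$. In such coordinates the conic is
$xy=tz^2$ for a unique function $t$ on the base. Conversely, every $t$ gives a
reduced conic with the balanced pair $[0:1:0]$, $[1:0:0]$.
\end{proof}

\begin{prop}\label{prop:affine}
The morphism $\pi\colon\cP\to M$ is cohomologically affine.
\end{prop}

\begin{proof}
If some $a_i>1$, no singular conic occurs and $\cP=\cZ$. So assume that all
$a_i\leq1$. It suffices to cover $M$ by sets $M_\theta$ for which $\cP_\theta$
is cohomologically affine. We do so in three cases of increasing generality.

\smallskip\noindent\emph{Marked points.}
Suppose that all $V_i=\K$ and all $d_i=1$, so that the data are points $p_i$.
By the first fundamental theorem for $\SL_2$, the invariants are spanned by the
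monomials
\[
\theta_\Gamma=\prod_{ij\in\Gamma}\det(p_i,p_j).
\]
Here $\Gamma$ is a multigraph on $I$ without loops, whose valences are
proportional to $a$. Apply \eqref{eq:chart} to both contractions of a singular
conic. It shows that $q\in\cP$ lies in $\cP_{\theta_\Gamma}$ exactly when
$(p_i,p_j)$ is balanced for every edge $ij$. Moreover, any pointed conic with
this property belongs to $\cP$, because $\sum a_ip_i$ is the average of the
divisors $p_i+p_j$ over the edges.

Form the fiber product over $\mathfrak C$ of one copy of $\cT$ for each edge.
We have shown that $\cP_{\theta_\Gamma}$ is the closed substack on which the
points assigned to the same vertex coincide. By Lemma~\ref{lem:T}, it is affine
over $\cT$, hence cohomologically affine.

\smallskip\noindent\emph{Divisors.}
Suppose that all $V_i=\K$. Replace each $D_i$ by $d_i$ ordered points of weight
$a_i$, and call the resulting stack $\widetilde\cP$. Adding the points defines
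a finite flat surjection $u\colon\widetilde\cP\to\cP$. An invariant $\theta$
pulls back to an invariant $\tilde\theta$. By \eqref{eq:push} and
\eqref{eq:chart}, $u^{-1}(\cP_\theta)=\widetilde\cP_{\tilde\theta}$, which is
cohomologically affine by the first case. The trace makes each quasi-coherent
sheaf $F$ a functorial direct summand of $u_*u^*F$. So $H^0(\cP_\theta,-)$ is a
direct summand of an exact functor, and is exact.

\smallskip\noindent\emph{Linear systems.}
In general, let $\cP'$ be the stack of the second case, with the same degrees
and weights. For nonzero vectors $v_i\in V_i$, put
$q_v=(C,(\dv s_i(v_i))_i)$. An invariant $\theta'$ for $\cP'$ gives an
invariant $\theta(q)=\theta'(q_v)$ for $\cP$. If $q\in Z_a^{\mathrm{ss}}$ and
$v$ is general, then $q_v$ is semistable by Lemma~\ref{lem:bertini} with $n=1$.
So these sets $M_\theta$ cover $M$.

We claim that $q\in\cP_\theta$ if and only if $q_v$ is an object of
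$\cP'_{\theta'}$. This is clear for smooth $C$. Let $C$ be singular. If
$\theta(h_*q)\neq0$, then $(h_*q)_v$ has total weight at most one at the image
of the node. The base points of $h_*q$ already contribute weight one there. So
no $s_i(v_i)$ vanishes at the node. The same holds by definition if
$q_v\in\cP'$. In either case $q_v$ is an object of $\cP'$, and
$h_*(q_v)=(h_*q)_v$ by \eqref{eq:push}. The claim now follows from
\eqref{eq:chart}.

Thus $q\mapsto q_v$ is a morphism $\cP_\theta\to\cP'_{\theta'}$. Its fiber over
a family $(C,(D_i))$ parameterizes all linear maps
$V_i\otimes\OO_S\to f_*\OO_C(D_i)$ with $v_i\mapsto1$. So the morphism is
affine, and the second case finishes the proof.
\end{proof}

We now return to arbitrary targets and polarizations.

\begin{thm}\label{thm:cy}
For all $X_i$ and $c$, the morphism $\cZ\to M$ extends to a good moduli space
$\Mcy_{a,c}\to M$. In particular, $M^{\mathrm{bpcy}}_{a,c}$ is projective, and
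the open immersion \eqref{eq:open} induces an isomorphism of good moduli
spaces.
\end{thm}

\begin{proof}
First let $X_i=\PP(V_i)$, and write $\mathcal M=\Mcy_{a,c}$. We obtain
$\mathcal M$ from $\cP$ by removing the singular conics with a component on
which $\sum c_iL_i$ has degree zero. The degrees on the components are locally
constant along the Cartier divisor of singular conics. The removed locus is
therefore open and closed in that divisor, and $\mathcal M\to\cP$ is affine. By
Proposition~\ref{prop:affine}, $\pi\colon\mathcal M\to M$ is cohomologically
affine. The composite
\[
\OO_M\to\pi_*\OO_{\mathcal M}\to(\pi|_\cZ)_*\OO_\cZ
\]
is an isomorphism. Its second map is injective, because $\mathcal M$ is reduced
and $\cZ$ is dense. So $\pi$ is a good moduli space.

For general $X_i$, denote the corresponding objects by $\mathcal M_X$,
$\cZ_X$, and $M_X$. They are closed in $\mathcal M$, $\cZ$, and $M$; for $M_X$
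this follows from linear reductivity. Proposition~\ref{prop:push} preserves the
targets over any base. By Lemma~\ref{lem:pi}, $\pi$ therefore restricts to a
morphism $\pi_X\colon\mathcal M_X\to M_X$, which is cohomologically affine.

Since $\pi_*$ is exact, $\OO_M\to\pi_*\OO_{\mathcal M_X}$ is surjective. Hence
$\OO_{M_X}\to\pi_{X*}\OO_{\mathcal M_X}$ is surjective. It is also injective,
since restriction to $\cZ_X$ gives a left inverse. So $\pi_X$ is a good moduli
space.
\end{proof}

\section{Stable quasimaps and wall crossing}\label{sec:st}

Throughout this section, $2g-2+|a|>0$. The degree of $A_a$ on a component lies
in the set
\[
\Z+\Bigl\{\sum e_ia_i: e_i\in\Z,\ 0\leq e_i\leq d_i\Bigr\}.
\]
Let $\delta(a)>0$ be the least absolute value of a nonzero element of this set.
A stable quasimap has at most $(2g-2+|a|)/\delta(a)$ components. So
$\Mst_{g,a}$ is an Artin stack of finite type by Lemma~\ref{lem:stack}.

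\subsection{Reduction morphisms and properness}

\begin{thm}\label{thm:red}
For $b\geq a$ there is a canonical morphism $\Mst_{g,b}\to\Mst_{g,a}$. If all
$a_i>0$, it leaves unchanged any quasimap that is stable for both weights.
\end{thm}

\begin{proof}
Divide the segment from $b$ to $a$ at the points where the face changes. It
suffices to treat one piece, so suppose that the open segment lies in one face.
A $b$-stable quasimap is slc along the whole segment. It is stable near $b$,
hence on the open segment. So $A_a$ is nef of positive degree. Discard the
indices with $a_i=0$, and replace $a$ by a rational point of its face.

By Lemma~\ref{lem:bertini}, on each fiber a multiple of $A_a$ has the form
required in Theorem~\ref{thm:known}\eqref{k:contr}. For a family $C\to S$ and
sufficiently divisible $l$, cohomology and base change then give a contraction
\[
h\colon C\to C'=\operatorname{Proj}_S\bigoplus_{m\geq0}f_*\OO_C(mlA_a),
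\]
compatible with base change. It collapses exactly the components on which $A_a$
has degree zero, so it does not depend on the rational point chosen.

On a collapsed tree attached at two points, $\sum a_iL_i$ has degree zero.
Hence Proposition~\ref{prop:push} applies. On a collapsed tree attached at one
point, $\sum a_iL_i$ has degree one, so $h_*q$ has $m_a=1$ at its image. Thus
$h_*q$ is slc. Collapsing such a tree lowers the degree of $K_C$ on the
adjacent component by one, and raises that of $\sum a_iL_i$ by one. So $A_a$
keeps its degree on each remaining component, and $h_*q$ is $a$-stable.

A quasimap that is stable at both ends of the segment is stable along it. In
that case nothing is collapsed.
\end{proof}

\begin{thm}\label{thm:proper}
The stack $\Mst_{g,a}$ is a proper Deligne--Mumford stack.
\end{thm}

\begin{proof}
Take $a$ rational with all $a_i>0$, and let $n\geq a_i$ for all $i$. If $q$ is
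stable and $\bv$ is general, then $(C,\Delta_\bv)$ is a weighted stable curve
by Lemma~\ref{lem:bertini}. An automorphism of $q$ is determined by its action
on $C$, and it preserves $\Delta_\bv$. So stabilizers are finite, and the stack
is Deligne--Mumford.

Consider two stable quasimaps over a discrete valuation ring, with an
isomorphism of their generic fibers. Choose $\bv$ general for both closed
fibers. After extending the ring, the divisors $\dv s_i(v_{ij})$ are sums of
sections, which we label compatibly. By Theorem~\ref{thm:known}\eqref{k:has},
the isomorphism extends uniquely to the curves with these divisors. It then
identifies the pairs $(L_i,s_i(v_{i1}))$. The maps $s_i$ agree on the generic
fiber, hence everywhere. So the stack is separated.

It remains to cover $\Mst_{g,a}$ by finitely many proper stacks. Let $q$ be a
$\K$-point with base points $p_1,\dots,p_k$. Put $m_{ij}=m_i(p_j)$ and
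$b_j=m_a(p_j)\in(0,1]$. Removing the base points gives a map
$\phi\colon C\to\prod X_i$. Regard $(\phi,p_1,\dots,p_k)$ as a quasimap with
index set $I\sqcup\{1,\dots,k\}$. It is stable for the weights $(a_i;b_j)$,
and also for the larger weights $(a_i+3;1)$.

For the larger weights, the moduli stack $\mathcal K$ is the stack of
$k$-pointed stable maps to $\prod X_i$ of the given multidegree. It is proper
by Theorem~\ref{thm:known}\eqref{k:kont}. Apply Theorem~\ref{thm:red} to pass
from $\mathcal K$ to the weights $(a_i;b_j)$. Then multiply the $i$th linear
system by the canonical section of $\OO(\sum_jm_{ij}p_j)$, and forget the
$p_j$. This last operation changes neither the adjoint divisor nor the weighted
multiplicities. We obtain a morphism $\mathcal K\to\Mst_{g,a}$ whose image
contains $q$. There are only finitely many possibilities for $k$ and
$(m_{ij})$, so $\Mst_{g,a}$ is universally closed.
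\end{proof}

\subsection{Positivity of the CM line bundle}

\begin{lem}\label{lem:surface}
Let $f\colon Y\to B$ be a curve over a smooth projective curve $B$, with $Y$
smooth. Let $\sigma_1,\dots,\sigma_k$ be distinct sections, and let
$b_j\in[0,1]$. Suppose that $P=K_{Y/B}+\sum b_j\sigma_j$ has nonnegative degree
on the generic fiber. Then $P\cdot E\geq0$ for every irreducible curve $E$
dominating $B$. In particular, $P$ is pseudoeffective.
\end{lem}

\begin{proof}
By Convention~\eqref{conv:cube} and linearity, we may assume that each $b_j$ is
$0$ or $1$. Omit the sections with $b_j=0$. If $E=\sigma_j$, the claim follows
from $(K_{Y/B}+\sigma_j)\cdot\sigma_j=0$. So suppose that $E$ is none of the
$\sigma_j$.

If the genus is positive, Theorem~\ref{thm:known}\eqref{k:ara} shows that
$K_{Y/B}$ is the sum of a nef divisor and an effective vertical divisor. The
claim follows. If the genus is zero, then $k\geq2$. Put $\omega=\omega_{Y/B}$.
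Inside $\omega(\sigma_1+\sigma_2)$, taking residues gives
\[
0\to\omega\to\omega(\sigma_1)+\omega(\sigma_2)\to
\OO_{\sigma_1}\oplus\OO_{\sigma_2}\to0 .
\]
Here $f_*\omega=0$ and $R^1f_*\omega=\OO_B$. The direct image of the middle
term is thus the kernel of a map $\OO_B^2\to\OO_B$, and has a nonzero section.
So $K_{Y/B}+\sigma_1+\sigma_2$ is linearly equivalent to an effective divisor.
This divisor has degree zero on the generic fiber, so it is vertical, and the
claim follows again.

Taking for $E$ a general very ample curve shows that $P$ is nonnegative on
every ample class. Hence $P$ is pseudoeffective.
\end{proof}

Let $a$ be rational. The CM line bundle on $\Mst_{g,a}$ is the Deligne pairing
$\lambda=\langle A_a,A_a\rangle$ of the relative adjoint divisor. For a family
over a smooth projective curve, its degree is $A_a^2$. The coarse space
$M^{\mathrm{st}}_{g,a}$ exists as a proper algebraic space \cite{KeM}, and
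$\lambda$ descends to it as a $\Q$-line bundle \cite[Theorem~10.3]{Alp}.

\begin{thm}\label{thm:proj}
For rational $a$, the class $\lambda$ is ample on $M^{\mathrm{st}}_{g,a}$.
Hence $M^{\mathrm{st}}_{g,a}$ is projective for every real $a$.
\end{thm}

\begin{proof}
Assume that all $a_i>0$. If $I$ is empty, this is
Theorem~\ref{thm:known}\eqref{k:kappa}, so let $I\ne\emptyset$. Fix $n$ larger
than every $a_i$ and every $\dim V_i$.

\smallskip\noindent\emph{Step 1: nefness.}
Let $C\to B$ carry a stable quasimap over a smooth projective curve. Choose
$\bv$ general for the generic fiber. After a finite base change, the
components, the branches at the nodes, and the points of $\Delta_\bv$ on that
fiber are defined over $\K(B)$. The normalization of $C$ has only singularities
of type $A$. Let $Y$ be its minimal resolution, which may be disconnected. The
pullback of $A_a$ to $Y$ is
\begin{equation}\label{eq:A}
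A\sim_\Q K_{Y/B}+G+\sum_jb_j\sigma_j+W .
\end{equation}
Here $G$ is the sum of the sections lying over the nodes of the generic fiber.
The divisor $\sum b_j\sigma_j$, with $0<b_j\leq1$, is the horizontal part of
the pullback of $\Delta_\bv$, and $W\geq0$ is its vertical part.

By Lemma~\ref{lem:surface} on each component of $Y$, the divisor $A$ is
nonnegative on horizontal curves. It is nonnegative on vertical curves by
stability. So $A$ is nef, and $\lambda\cdot B=A^2\geq0$. Thus $\lambda$ is nef.

\smallskip\noindent\emph{Step 2: a generically finite map.}
Let $T$ be a normal projective variety of dimension $t>0$, with a stable family
such that $T\to M^{\mathrm{st}}_{g,a}$ is generically finite onto its image. By
Chow's lemma for stacks \cite[Theorem~4.12]{DM}, every integral closed subspace
of positive dimension is such an image. By the Nakai--Moishezon criterion
\cite[Theorem~3.11]{Kol}, it suffices to prove $\lambda^t>0$ on $T$. We may
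replace $T$ by a generically finite cover.

Choose $\bv$ general for the generic fiber. We may then assume that, over a
dense open set $T^\circ$, we have $\Delta_\bv=\sum_{j=1}^kb_j\sigma_j$ with
disjoint sections $\sigma_j$ and $0<b_j\leq1$. Shrink $T^\circ$ so that
Lemma~\ref{lem:bertini} holds on every fiber and the base multiplicities are
constant along the sections. The fibers with these sections are stable
$k$-pointed curves, and $k\geq1$. Let $\ev_i\colon T^\circ\to X_i$ be the value
along $\sigma_1$ of the map given by the moving part of $s_i$. After blowing up
$T$, we obtain a morphism
\[
\mu\colon T\to\overline M_{g,k}\times\prod_iX_i .
\]

On $T^\circ$, the value of $\mu$ determines the quasimap. Indeed, each
$\dv s_i(v_{ij})$ is a fixed combination of the marked points. For each $i$, at
most one $v_{ij}$ vanishes at $\ev_i$, since the moving parts are disjoint. The
other $v_{ij}$ span $V_i$, since $n>\dim V_i$ and $\bv$ is general. For any two
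of them, the rational function $s_i(v_{ij})/s_i(v_{ij'})$ is determined by its
divisor and its nonzero value at $\sigma_1$. These divisors and functions
recover $(L_i,s_i)$.

So $\mu$ is generically finite onto its image. By
Theorem~\ref{thm:known}\eqref{k:kappa}, the class
\[
\eta=\mu^*\Bigl(\kappa+\sum_i\OO_{X_i}(1)\Bigr)
\]
is nef, and $\eta^t>0$.

\smallskip\noindent\emph{Step 3: comparison on curves.}
Put $\Sigma=\sum\sigma_j$. Choose a rational $\epsilon>0$, smaller than all
$a_i$ and $b_j$, such that
\[
A_a-\epsilon(K_C+\Sigma),\qquad A_a-\epsilon L_i,\qquad A_a-\epsilon\sigma_1
\]
are ample on the generic fiber. Shrink $T^\circ$ so that they are ample on all
its fibers. Let $B\to T$ be a smooth projective curve meeting $T^\circ$. After
a finite base change, its generic pointed curve extends to a stable pointed
curve over $B$, and we can form $Y$ as in Step~1 with the same $\bv$.

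The three divisors
\[
A-\epsilon(K_{Y/B}+G+\Sigma),\qquad A-\epsilon L_i,\qquad A-\epsilon\sigma_1
\]
are pseudoeffective on $Y$ by Lemma~\ref{lem:surface}. Indeed, the first is
\[
(1-\epsilon)\Bigl(K_{Y/B}+G+\sum_j\frac{b_j-\epsilon}{1-\epsilon}\,\sigma_j\Bigr)+W .
\]
The second is \eqref{eq:A} with $a_i$ lowered by $\epsilon$, and the third is
\eqref{eq:A} with $b_1$ lowered by $\epsilon$.

Let $(Y',G'+\Sigma')$ be the normalization of the stable pointed model over
$B$, with its conductor and its sections. The divisor
$P=K_{Y'/B}+G'+\Sigma'$ is nef by Step~1, applied to marked points of weight
one, and $P^2=\kappa\cdot B$. The boundary consists of disjoint sections in the
smooth locus, and $Y'$ has singularities of type $A$. So this pair has
nonnegative discrepancies. Therefore sections of $mP$ give sections of
$m(K_{Y/B}+G+\Sigma)$ on the birational model $Y$. Summing volumes over the
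components of $Y$, we get
\begin{equation}\label{eq:kappa}
A^2=\vol(A)\geq\epsilon^2\vol(K_{Y/B}+G+\Sigma)\geq\epsilon^2\,\kappa\cdot B .
\end{equation}

Let $H_i$ be the moving part of the linear system $s_i$ on $Y$. It has finitely
many base points, so it is nef. Its restriction to $\sigma_1$ defines $\ev_i$,
possibly with base points. Since $A$ is nef and $L_i-H_i$ is effective,
\begin{equation}\label{eq:ev}
A^2\geq\epsilon A\cdot L_i\geq\epsilon A\cdot H_i
\geq\epsilon^2\,\sigma_1\cdot H_i\geq\epsilon^2\deg_B\ev_i^*\OO(1).
\end{equation}

Put $\rho=\epsilon^2/(1+\#I)$. Adding \eqref{eq:kappa} and the inequalities
\eqref{eq:ev} gives $\lambda\cdot B\geq\rho\,\eta\cdot B$ for every curve
meeting $T^\circ$. As $\lambda$ and $\eta$ are nef, each class
$\lambda^e\eta^{t-1-e}$ is a limit of positive multiples of general complete
intersection curves. Hence
$\lambda^{e+1}\eta^{t-1-e}\geq\rho\,\lambda^e\eta^{t-e}$ for $0\leq e<t$, and
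\[
\lambda^t\geq\rho^t\eta^t>0 .
\]
Finally, the stack depends only on the face of $a$. This gives the assertion
for real weights.
\end{proof}

\subsection{Wall crossing to the Calabi--Yau locus}
We finish with the stable side of the wall $|a|=2$. The number $\delta(a)$ is
defined there by the same formula.

\begin{thm}\label{thm:last}
Let $|a|=2$, let $0\leq c\leq a$ be nonzero, and let
$0<\epsilon<\delta(a)/|c|$. Then $\Mst_{0,a+\epsilon c}$ is an open substack of
$\Mcy_{a,c}$. For $\epsilon<1$, the inclusion induces a morphism
$M^{\mathrm{st}}_{0,a+\epsilon c}\to M^{\mathrm{Kps}}_{(1-\epsilon)a}$.
\end{thm}

\begin{proof}
Let $q$ be stable of genus zero for $a+\epsilon c$. On each component, $A_a$
has degree greater than $-\epsilon|c|>-\delta(a)$, so this degree is
nonnegative. The total degree is zero, so $A_a\equiv0$. Then
$\epsilon\sum c_iL_i\equiv A_{a+\epsilon c}$ is ample. Since $q$ is also slc
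for $a$, it belongs to $\Mcy_{a,c}$.

Conversely, an object of $\Mcy_{a,c}$ is stable for $a+\epsilon c$ exactly when
$m_{a+\epsilon c}\leq1$ everywhere. This is open by Lemma~\ref{lem:stack}.
Compose the inclusion with the morphism of Theorem~\ref{thm:cy}. The universal
property of the coarse space gives the last assertion.
\end{proof}

\end{document}
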